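\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\tr}{\operatorname{tr}}

\title{Oracle rates for hierarchical and variational\\
Gaussian process regression without tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nieman and Szab\'o showed that, in random design regression, the posterior of a
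finite mixture of Gaussian process priors and its variational approximation both
contract at the rate of the best mixture component. We give a short proof of
these two theorems. It rests on one Gaussian integral, which evaluates the
expected square root of the integrated likelihood ratio after weighting by an
exponential of the loss. No entropy bounds, isoperimetry, tests or empirical
Bayes arguments are needed. Two examples mark the limits of the hypotheses.
\end{abstract}

\section{Introduction}

How well a Gaussian process (GP) prior recovers a regression function depends on
whether its hyperparameters suit that function. The choice can be left to the
data by mixing over the hyperparameters. The resulting posterior can then be
replaced by a cheaper variational approximation, for instance one based on
inducing variables \citep{titsias}. \citet{ns} proved under general conditions
that neither step costs anything in rate: both distributions contract at the
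oracle rate, which is the best rate offered by a single component.

Their argument builds a sieve for each component with Borell's inequality, bounds
its metric entropy, and combines likelihood ratio tests over a cover. This is
done once to locate the maximum marginal likelihood estimator, and again, with
other radii, to treat the empirical Bayes posterior. The hierarchical and
variational theorems are deduced from these two results.

We replace this construction by an identity. If $\nu$ is a centered Gaussian
distribution on $\R^n$ and $z$ is a standard normal vector, then for every
$\theta_0\in\R^n$,
\begin{equation}\label{e:identity}
\E\Big(\int e^{\ip{z,\theta-\theta_0}-|\theta-\theta_0|^2/4}\,d\nu(\theta)\Big)^{1/2}
=\Big(\int e^{-|\theta|^2/4}\,d\nu(\theta)\Big)^{-1/2}.
\end{equation}
The integrand on the left is the likelihood ratio of the normal means model,
multiplied by $e^{|\theta-\theta_0|^2/4}$. The right side does not involve
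$\theta_0$, and a centered small ball probability bounds it. Parameters far from
the truth therefore contribute little to the numerator in Bayes' rule, whether or
not the prior suits the truth.

\paragraph{Related literature.}
The closest work is \citet{ns}, whose proof adapts \citet{rs} and uses the
testing theory of \citet{ggv} with the Gaussian sieves of \citet{vvvz}. We know
of no other proof of their theorems. Tests can be avoided by tempering the
likelihood \citep{tzhang,bpy}, but this changes the posterior. For particular
Gaussian priors they can be avoided by analysing the conjugate posterior
\citep{bp,sv,rosa}. \citet{bn} obtain exponential oracle bounds for procedures
built on projections from exponential moments of the noise.

Several of our ingredients are known. Taking the square root of the posterior
numerator goes back to \citet{walker} and \citet{wlp}, who apply it on the cells
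of a cover. After a change of variables, \eqref{e:identity} is the closed form of
Gallager's function, or of Sibson's information of order two, for a Gaussian
channel with Gaussian input \citep{gallager,sibson,verdu}. Discarding a ball of
small prior mass around the truth is a device of \citet{castillo} and \citet{rs}.
We compare empirical and population norms by matrix concentration, as do
\citet{bp}, \citet{ns} and \citet{rosa}. The passage to the variational posterior
follows \citet{zg}, \citet{ray} and \citet{ns}. What we have not seen before is
the use of \eqref{e:identity} in place of the sieve, the entropy bound and the
tests.

\paragraph{Contributions.}
\begin{itemize}[label=--]
\item We prove Theorems 1 and 2 of \citet{ns} from one estimate that treats all
hyperparameters alike. Beyond textbook inequalities, the only outside results
used are Anderson's inequality and the matrix Chernoff bound.
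\item The radius constant is explicit, and the constant $K$ in the definition of
the oracle rate may be any positive number. The empirical Bayes results of that
paper follow in a few lines.
\item We show by example that the threshold in the small ball condition must be
common to all hyperparameters, and that letting the eigenbasis vary requires a
further restriction.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{s:model} fixes the model and the variational procedure.
Section~\ref{s:rates} states the conditions and the theorems, and
Section~\ref{s:ex} gives the two examples. The theorems are proved in
Appendix~\ref{a:main} and the examples are verified in Appendix~\ref{a:ex}.
Appendix~\ref{a:tech} records the standard facts that we use.

\section{Variational selection of the hyperparameter}\label{s:model}

The observations are
\[
y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\ldots,n,
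\]
where the $x_i$ are i.i.d.\ from a distribution $G$ on $\mathcal X\subseteq\R^d$,
and the $\varepsilon_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$, independent of the
design, with $\sigma$ known. We write $\Prob$ and $\E$ for probability and
expectation under this model. The norm of $L^2(\mathcal X,G)$ is $\|\cdot\|$, the
supremum norm on $\mathcal X$ is $\|\cdot\|_\infty$, and
$\|g\|_n^2=n^{-1}\sum_i g(x_i)^2$. The likelihood ratio of $f$ to $f_0$ is
\[
L(f)=\exp\Big(\frac1{\sigma^2}\sum_{i=1}^n\varepsilon_i(f-f_0)(x_i)
-\frac{n}{2\sigma^2}\|f-f_0\|_n^2\Big).
\]
It satisfies $\E L(f)=1$ and $\E\log L(f)=-n\|f-f_0\|^2/(2\sigma^2)$.

Let $\Lambda_n$ be a finite set, $\pi$ a probability mass function on it, and
$\Pi_\lambda$ a centered GP prior for each $\lambda\in\Lambda_n$. The
hierarchical prior is $\Pi=\sum_\lambda\pi(\lambda)\Pi_\lambda$. With
\[
D_\lambda=\int L\,d\Pi_\lambda,\qquad
D=\int L\,d\Pi=\sum_\lambda\pi(\lambda)D_\lambda,
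\]
the posteriors are $\Pi_\lambda(A|\bx,\by)=D_\lambda^{-1}\int_AL\,d\Pi_\lambda$
and $\Pi(A|\bx,\by)=D^{-1}\int_AL\,d\Pi$.

Each $\lambda$ comes with a variational class $\mathcal Q_\lambda$. The
variational posterior maximises the evidence lower bound jointly over $\lambda$
and $Q\in\mathcal Q_\lambda$. Equivalently, it is
\begin{equation}\label{e:vb}
\tilde\Pi(\,\cdot\,|\bx,\by)
=\arg\min_{Q\in\bigcup_\lambda\mathcal Q_\lambda}
\KL\big(Q\,\|\,\Pi(\,\cdot\,|\bx,\by)\big).
\end{equation}
This is the distribution denoted by $\tilde\Pi_{\hat\lambda_n^{\mathrm{var}}}$ in
\citet{ns}. As there, a measurable minimiser is taken to exist.

\section{Oracle rates for Gaussian process mixtures}\label{s:rates}

The definitions and conditions in this section are those of \citet{ns}. Fix
$K>0$, a positive sequence $\delta_n$ and a sequence $c_n\to\infty$. The rate
$\eps_n(\lambda)$ of a component and the oracle rate $\eps_{n,0}$ are given by
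\begin{equation}\label{e:rate}
\Pi_\lambda\big(\|f-f_0\|\le K\eps_n(\lambda)\big)=e^{-n\eps_n^2(\lambda)},
\qquad
\eps_{n,0}=\delta_n\vee c_n\min_{\lambda\in\Lambda_n}\eps_n(\lambda).
\end{equation}

The prior $\Pi_\lambda$ is the law of $\sum_js_j^\lambda Z_j\varphi_j$, with
independent standard normal $Z_j$ and an orthonormal basis $(\varphi_j)$ of
$L^2(\mathcal X,G)$. For some $\gamma\ge0$ and $C_\varphi>0$ the basis obeys
\begin{equation}\label{e:basis}
\|\varphi_j\|_\infty\le C_\varphi j^{\gamma/d},\qquad j\in\mathbb N.
\end{equation}
Put $J=\lfloor(n/\log^2n)^{d/(d+2\gamma)}\rfloor$, and split a function into
$g^{\le J}=\sum_{j\le J}\ip{g,\varphi_j}\varphi_j$ and $g^{>J}=g-g^{\le J}$. The
high frequencies of the truth and of the priors must be small:
\begin{equation}\label{e:tails}
\|f_0^{>J}\|_\infty\le\delta_n,\qquad
\max_{\lambda\in\Lambda_n}\Pi_\lambda\big(\|f^{>J}\|_\infty>\delta_n\big)
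\le e^{-n\eps_{n,0}^2}.
\end{equation}
Next comes a doubling condition on small ball exponents. For each $\xi\in(0,1)$
there are $c(\xi)$ and $\eps_*(\xi)>0$ such that, for all
$\lambda\in\bigcup_n\Lambda_n$ and $0<\eps\le\eps_*(\xi)$,
\begin{equation}\label{e:doubling}
-\log\Pi_\lambda(\|f\|\le\xi\eps)\le-c(\xi)\log\Pi_\lambda(\|f\|\le\eps).
\end{equation}
\citet{ns} require this for small enough $\eps$ without naming the threshold.
Their proof applies it to all $\lambda$ at once, and Example~\ref{x:threshold}
shows that a common threshold is indeed needed. Finally, with
$\Lambda_{n,0}=\{\lambda\in\Lambda_n:\eps_n(\lambda)\le\eps_{n,0}\}$, the
hyper-prior satisfies
\begin{equation}\label{e:hyper}
-\log\min_{\lambda\in\Lambda_{n,0}}\pi(\lambda)=o(n\delta_n^2).
\end{equation}
We use \eqref{e:doubling} only for $\xi=1/18$, and set
\[
\eps_*=\eps_*(1/18),\qquad \bar c=c(1/18)\vee1,\qquad
M=18\vee10\sigma\sqrt{\bar c+2}.
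\]

\begin{theorem}\label{t:hb}
Assume \eqref{e:basis}--\eqref{e:hyper}, and let
$\min_{\lambda\in\Lambda_n}n\eps_n^2(\lambda)\to\infty$ and
$\log|\Lambda_n|=o(n\delta_n^2)$. There are events $\mathcal A_n$ with
$\Prob(\mathcal A_n)\to1$ such that, for all large $n$,
\[
\E\,\Pi\big(\|f-f_0\|\ge M\eps_{n,0}\,\big|\,\bx,\by\big)\one_{\mathcal A_n}
\le e^{-n\eps_{n,0}^2/3}.
\]
\end{theorem}

The idea is to enlarge the ball of radius $M\eps_{n,0}$ around $f_0$, separately
for each $\lambda$, until its prior mass reaches $e^{-n\eps_{n,0}^2}$. The shell
added in this way has too little prior mass to matter. The enlarged ball has
enough mass to control the right side of \eqref{e:identity}, which disposes of
everything outside it.

\begin{theorem}\label{t:vb}
Let the hypotheses of Theorem~\ref{t:hb} hold. Suppose that some
$\lambda_n\in\Lambda_{n,0}$ and some, possibly data-dependent,
$Q_n\in\mathcal Q_{\lambda_n}$ satisfy
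\begin{equation}\label{e:kl}
\eps_n(\lambda_n)=o(\eps_{n,0}),\qquad
\E\,\KL\big(Q_n\,\|\,\Pi_{\lambda_n}(\,\cdot\,|\bx,\by)\big)=o(n\eps_{n,0}^2).
\end{equation}
Then $\E\,\tilde\Pi\big(\|f-f_0\|\ge M\eps_{n,0}\,\big|\,\bx,\by\big)\to0$.
\end{theorem}

The empirical Bayes statements that serve as intermediate steps in \citet{ns} are
by-products here. Let $\hat\lambda_n$ maximise $D_\lambda$ over $\Lambda_n$.

\begin{corollary}\label{c:eb}
Under the hypotheses of Theorem~\ref{t:hb} other than \eqref{e:hyper},
\[
\E\,\Pi_{\hat\lambda_n}\big(\|f-f_0\|\ge M\eps_{n,0}\,\big|\,\bx,\by\big)\to0.
\]
If $K\ge M$, then also $\Prob(\hat\lambda_n\in\Lambda_{n,0})\to1$.
\end{corollary}

The proofs are in Appendix~\ref{a:main}. They allow the basis to depend on
$\lambda$, provided that \eqref{e:basis} and \eqref{e:tails} hold in each basis
with the same constants and that $\log|\Lambda_n|=o(\log^2n)$. One simply
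intersects the events of Lemma~\ref{l:design} over $\lambda$. This bound on
$|\Lambda_n|$ holds for all the grids used by \citet{ns}. They mention the
extension to varying bases without such a bound, but Example~\ref{x:basis} shows
that some restriction is necessary.

\section{Examples}\label{s:ex}

For applications of the theorems to specific priors and variational classes we
refer to \citet{ns}. The two examples below concern the scope of the hypotheses
and play no part in the proofs. In both, $G$ is uniform on $[0,1]$, $\sigma=1$,
$\gamma=0$, $f_0=0$ and $\pi$ is uniform.

\begin{example}[A threshold that depends on $\lambda$]\label{x:threshold}
Take the Fourier basis with $\varphi_1=1$, and let $\Lambda_n=\{0,n\}$. Let
$\Pi_0$ be the law of $Z_1\varphi_1$ and $\Pi_n$ the law of
$n^{-3/4}\sum_{j\le J}Z_j\varphi_j$. Put $\delta_n=n^{-1/3}$ and $c_n=\log n$.
The hypotheses of Theorem~\ref{t:hb} hold, except that the threshold in
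\eqref{e:doubling} depends on $\lambda$. Yet
$\Pi(\|f\|\le C\eps_{n,0}|\bx,\by)\to0$ in probability for every $C>0$.
\end{example}

\begin{example}[Many different bases]\label{x:basis}
Let $n$ run through the powers of $8$, and put $m=n^{2/3}$. Cut $[0,1]$ into $2n$
equal cells, and let $\Lambda_n$ consist of all unions of $2n/m$ cells. For each
$\lambda$ fix a partition of $[0,1]$ into $m$ such unions, one of which is
$\lambda$. Under $\Pi_\lambda$, let $f$ be constant on each part, with independent
$\mathcal N(0,m)$ values. Put $\delta_n=n^{-1/6}\log n$ and $c_n=(\log n)^{1/4}$.
The hypotheses of Theorem~\ref{t:hb} hold, with a basis that depends on $\lambda$
and $C_\varphi=1$. Yet for every $C>0$, with probability tending to one,
$\Pi(\|f\|>C\eps_{n,0}|\bx,\by)\ge e^{-o(n\eps_{n,0}^2)}$.
\end{example}

\appendix

\section{Proofs of the contraction theorems}\label{a:main}

Throughout we abbreviate
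\[
r=\eps_{n,0},\qquad U=\{f:\|f-f_0\|\ge Mr\},\qquad
N_\lambda=\int_UL\,d\Pi_\lambda.
\]
The hypotheses give $nr^2\to\infty$ and $\delta_n\le r$. By
Lemma~\ref{l:design}, the design event
\begin{equation}\label{e:B}
\mathcal B_n=\big\{\tfrac12\|g\|\le\|g\|_n\le2\|g\|
\text{ for all }g\in\operatorname{span}(\varphi_1,\ldots,\varphi_J)\big\}
\end{equation}
has probability tending to one.

\subsection{A Gaussian identity}

\begin{lemma}\label{l:identity}
Identity \eqref{e:identity} holds for every centered, possibly degenerate,
Gaussian distribution $\nu$. Consequently, for all $\lambda$, all $\bx$ and all
$a,b>0$,
\begin{equation}\label{e:far}
\E\Big[\Big(\int_{\|f-f_0\|_n\ge a}L\,d\Pi_\lambda\Big)^{1/2}\,\Big|\,\bx\Big]
\le e^{-n(a^2-b^2)/(8\sigma^2)}\,\Pi_\lambda(\|f\|_n\le b)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(w)=\int e^{-|\theta-w|^2/4}\,d\nu(\theta)$. Completing the square shows
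that the integral on the left of \eqref{e:identity} is
$e^{|z|^2}g(\theta_0+2z)$. The square root of $e^{|z|^2}$ cancels the exponential
in the density of $z$, so the left side equals
\[
(2\pi)^{-n/2}\int\sqrt{g(\theta_0+2z)}\,dz=(8\pi)^{-n/2}\int\sqrt{g(w)}\,dw.
\]
Now $(4\pi)^{-n/2}g$ is the density of the centered Gaussian distribution
$\nu*\mathcal N(0,2I)$. Hence $\log(g/g(0))$ is a quadratic form, which gives
$\sqrt{g(w)}=g(w/\sqrt2)/\sqrt{g(0)}$. Since
$\int g(w/\sqrt2)\,dw=(8\pi)^{n/2}$, the display equals $g(0)^{-1/2}$. This is
\eqref{e:identity}.

For \eqref{e:far}, take $\theta=(f(x_i)/\sigma)_{i\le n}$ with
$f\sim\Pi_\lambda$, $\theta_0=(f_0(x_i)/\sigma)_{i\le n}$ and
$z=(\varepsilon_i/\sigma)_{i\le n}$. Where $\|f-f_0\|_n\ge a$ we have
\[
L(f)\le e^{-na^2/(4\sigma^2)}\,e^{\ip{z,\theta-\theta_0}-|\theta-\theta_0|^2/4}.
\]
Apply \eqref{e:identity} and use
$g(0)\ge e^{-nb^2/(4\sigma^2)}\Pi_\lambda(\|f\|_n\le b)$.
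\end{proof}

\subsection{The numerator and the denominator}

\begin{lemma}\label{l:num}
For all large $n$ and every $\lambda\in\Lambda_n$,
\[
\E\,\one_{\mathcal B_n}(1\wedge N_\lambda)\le4e^{-nr^2}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the smallest number in $[Mr,\infty)$ with
$\Pi_\lambda(\|f-f_0\|\le R)\ge e^{-nr^2}$, and let
\[
F=\{f:\|f-f_0\|\ge R,\ \|f^{>J}\|_\infty\le\delta_n\}.
\]
By minimality, $\Pi_\lambda(Mr\le\|f-f_0\|<R)\le e^{-nr^2}$. Together with
\eqref{e:tails} this gives
\[
\E\int_{U\setminus F}L\,d\Pi_\lambda=\Pi_\lambda(U\setminus F)\le2e^{-nr^2}.
\]
As $1\wedge(u+v)\le u+\sqrt v$ for $u,v\ge0$, it remains to show that on
$\mathcal B_n$,
\begin{equation}\label{e:goal}
\E\Big[\Big(\int_FL\,d\Pi_\lambda\Big)^{1/2}\,\Big|\,\bx\Big]\le2e^{-nr^2}.
\end{equation}
We do so by applying \eqref{e:far} with $a=R/3$ and $b=R/6$.

Fix $\bx$ in $\mathcal B_n$, and note that $\delta_n\le R/18$. For $f\in F$ the
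difference $h=f-f_0$ has $\|h^{>J}\|_\infty\le2\delta_n$. Therefore
\[
\|h\|_n\ge\tfrac12\|h^{\le J}\|-2\delta_n\ge\tfrac12\|h\|-3\delta_n\ge R/3.
\]
In the other direction, $\|f\|_n\le2\|f^{\le J}\|+\|f^{>J}\|_\infty$ for every
$f$. The two terms are independent under $\Pi_\lambda$, so \eqref{e:tails} gives,
once $e^{-nr^2}\le1/2$,
\[
\Pi_\lambda(\|f\|_n\le R/6)\ge\tfrac12\,\Pi_\lambda(\|f^{\le J}\|\le R/18).
\]
By Anderson's inequality \eqref{e:anderson},
$\Pi_\lambda(\|f\|\le R)\ge e^{-nr^2}$. Recall also that
$\|f^{\le J}\|\le\|f\|$. If $R\le\eps_*$, the probability on the right of the
last display is thus at least $e^{-\bar cnr^2}$, by \eqref{e:doubling}. If
$R>\eps_*$, it is at least $18^{-J}e^{-nr^2}$, by the scaling inequality
\eqref{e:scaling}. In both cases it is at least
$\exp(-\bar cnr^2-3JR^2/\eps_*^2)$.

By \eqref{e:far}, the left side of \eqref{e:goal} is now at most
\[
\sqrt2\exp\Big(-\frac{nR^2}{96\sigma^2}+\frac{3JR^2}{2\eps_*^2}
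+\frac{\bar cnr^2}{2}\Big)
\le\sqrt2\exp\Big(-\frac{nR^2}{192\sigma^2}+\frac{\bar cnr^2}{2}\Big).
\]
The inequality holds as soon as $J/n\le\eps_*^2/(288\sigma^2)$, and $J/n\to0$.
Since $R^2\ge100\sigma^2(\bar c+2)r^2$, the last exponent is at most $-nr^2$.
\end{proof}

For the denominator we use the usual Jensen argument, in a form that needs only
first moments. Write $\log^\pm t=(\pm\log t)\vee0$.

\begin{lemma}\label{l:den}
For every $\lambda\in\Lambda_n$,
\[
\E\log^-D_\lambda\le1+\Big(1+\frac{K^2}{2\sigma^2}\Big)n\eps_n^2(\lambda).
\]
\end{lemma}

\begin{proof}
Let $B=\{f:\|f-f_0\|\le K\eps_n(\lambda)\}$. Jensen's inequality gives
\[
\log D_\lambda\ge\log\Pi_\lambda(B)+\int\log L\,d\Pi_\lambda(\,\cdot\,|B).
\]
As $\E|\log L(f)|$ is bounded on $B$, Fubini's theorem and \eqref{e:rate} yield
$\E\log D_\lambda\ge-(1+K^2/(2\sigma^2))n\eps_n^2(\lambda)$. Moreover,
$\E\log^+D_\lambda\le\E D_\lambda=1$.
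\end{proof}

\subsection{Proof of Theorem~\ref{t:hb}}

Let $\lambda_*$ minimise $\eps_n(\lambda)$. Then $\eps_n(\lambda_*)\le r/c_n$,
and $\lambda_*\in\Lambda_{n,0}$ for large $n$. Lemma~\ref{l:den} and
\eqref{e:hyper} give $\E\log^-(\pi(\lambda_*)D_{\lambda_*})=o(nr^2)$. Since
$D\ge\pi(\lambda_*)D_{\lambda_*}$, Markov's inequality shows that
\[
\mathcal A_n=\mathcal B_n\cap\{D\ge e^{-nr^2/2}\}
\]
has probability tending to one. On this event,
\begin{equation}\label{e:ratio}
\Pi(U|\bx,\by)\le1\wedge\Big(e^{nr^2/2}\sum_\lambda N_\lambda\Big)
\le e^{nr^2/2}\sum_\lambda(1\wedge N_\lambda).
\end{equation}
By Lemma~\ref{l:num},
$\E\,\Pi(U|\bx,\by)\one_{\mathcal A_n}\le4|\Lambda_n|e^{-nr^2/2}$. This is at
most $e^{-nr^2/3}$ for large $n$, because $\log|\Lambda_n|=o(nr^2)$. \qed

\subsection{Proof of Theorem~\ref{t:vb}}

Write $P$ for the hierarchical posterior and $\tilde P$ for the variational one.
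As measures,
$P\ge(\pi(\lambda_n)D_{\lambda_n}/D)\,\Pi_{\lambda_n}(\,\cdot\,|\bx,\by)$. Hence
\eqref{e:vb} gives
\[
\KL(\tilde P\|P)\le\KL(Q_n\|P)
\le\KL\big(Q_n\|\Pi_{\lambda_n}(\,\cdot\,|\bx,\by)\big)
-\log\pi(\lambda_n)+\log^-D_{\lambda_n}+\log^+D.
\]
Each of the four terms has expectation $o(nr^2)$, by \eqref{e:kl},
\eqref{e:hyper}, Lemma~\ref{l:den} and $\E D=1$.

The data processing inequality for the partition $\{U,U^c\}$ gives
\[
\tilde P(U)\log\frac1{P(U)}\le\KL(\tilde P\|P)+\log2.
\]
By Theorem~\ref{t:hb} and Markov's inequality, $P(U)\le e^{-nr^2/4}$ with
probability tending to one. Therefore
\[
\E\,\tilde P(U)\le\Prob\big(P(U)>e^{-nr^2/4}\big)
+\frac{4\big(\E\,\KL(\tilde P\|P)+\log2\big)}{nr^2}\to0. \tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{c:eb}}

Since $D_{\hat\lambda_n}\ge D_{\lambda_*}$, Lemma~\ref{l:den} shows that
$\mathcal A_n'=\mathcal B_n\cap\{D_{\hat\lambda_n}\ge e^{-nr^2/2}\}$ has
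probability tending to one. On $\mathcal A_n'$ the bound \eqref{e:ratio} also
holds for $\Pi_{\hat\lambda_n}(U|\bx,\by)$, and the first claim follows from
Lemma~\ref{l:num}.

If $K\ge M$ and $\lambda\notin\Lambda_{n,0}$, then
$\Pi_\lambda(U^c)\le e^{-nr^2}$ by \eqref{e:rate}. Lemma~\ref{l:num} then gives
$\E\,\one_{\mathcal B_n}(1\wedge D_\lambda)\le5e^{-nr^2}$. By Markov's inequality
and a union bound,
$\Prob(\mathcal A_n'\cap\{\hat\lambda_n\notin\Lambda_{n,0}\})
\le5|\Lambda_n|e^{-nr^2/2}\to0$. \qed

\section{Verification of the examples}\label{a:ex}

In both examples $f^{>J}=0$ for large $n$, so \eqref{e:tails} holds. Given $\bx$,
the variable $D_\lambda$ is the density of $\mathcal N(0,I+\Sigma)$ with respect
to $\mathcal N(0,I)$, evaluated at $\by$. Here $\Sigma$ is the covariance matrix
of $(f(x_i))_{i\le n}$ under $\Pi_\lambda$.

\subsection{Example~\ref{x:threshold}}

A Gaussian prior of finite rank $k$ has
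$-\log\Pi_\lambda(\|f\|\le\eps)\sim k\log(1/\eps)$ as $\eps\to0$. So
\eqref{e:doubling} holds with $c(\xi)=2$ below a threshold depending on
$\lambda$. We have $n\eps_n^2(0)\asymp\log n$, whence $\eps_{n,0}=\delta_n$ for
large $n$. Under $\Pi_n$, the squared norm $\|f\|^2=n^{-3/2}\chi^2_J$
concentrates at $n^{-1/2}/\log^2n$. Thus $\Pi_n(\|f\|\le C\delta_n)\to0$ for
every $C$, which also forces $n\eps_n^2(n)\to\infty$. The conditions on
$\Lambda_n$ and $\pi$ are immediate.

Next, $D_0=(n+1)^{-1/2}\exp\big((\sum_iy_i)^2/(2n+2)\big)\to0$ in probability.
For $\lambda=n$,
\[
\E\,\KL\big(\mathcal N(0,I)\,\|\,\mathcal N(0,I+\Sigma)\big)
\le\tfrac14\E\tr\Sigma^2\le\tfrac14\big(4J^2/n^2+J/n\big)\to0,
\]
so $D_n\to1$ in probability by Pinsker's inequality. Finally,
\[
\Pi(\|f\|\le C\delta_n|\bx,\by)
\le\frac1{D_n}\Big(D_0+\int_{\|f\|\le C\delta_n}L\,d\Pi_n\Big),
\]
and the integral has expectation $\Pi_n(\|f\|\le C\delta_n)\to0$.

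\subsection{Example~\ref{x:basis}}

A permutation of the cells maps the partition for $\lambda$ to the dyadic one.
Hence $\Pi_\lambda$ is the law of $\sum_{j\le m}Z_j\varphi_j^\lambda$ for a
rearranged Walsh basis, and $\|f\|^2\sim\chi_m^2$. For $\eps\le1$,
inequality \eqref{e:scaling} and the bound $\Pr(|Z_1|\le\eps)\le\eps$ give
\[
\tfrac12\big(\eps/\sqrt{2m}\big)^m\le\Pi_\lambda(\|f\|\le\eps)\le\eps^m.
\]
The upper bound and \eqref{e:scaling} yield \eqref{e:doubling} with
$c(\xi)=1+\log(1/\xi)$ and $\eps_*=1/e$. The two bounds together give
$n\eps_n^2(\lambda)\asymp m\log n$, so that $\eps_{n,0}=\delta_n$ and
$n\eps_{n,0}^2=m\log^2n$ for large $n$. Also
$\log|\Lambda_n|\le2n^{1/3}\log(2n)=o(n\delta_n^2)$.

At least $n$ cells contain no design point, so some $\lambda\in\Lambda_n$
contains none. Under $\Pi_\lambda(\,\cdot\,|\bx,\by)$ the value of $f$ on that
set keeps its prior law. Therefore
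$\Pi_\lambda(\|f\|>C\delta_n|\bx,\by)\ge\Pr(|Z_1|>C\delta_n)\ge1/2$ for large
$n$. As $\Sigma$ has rank at most $m$ and trace $nm$, we have
$D_\lambda\ge\det(I+\Sigma)^{-1/2}\ge(1+nm)^{-m/2}$. On the event $\{D\le n\}$,
which has probability at least $1-1/n$, it follows that
\[
\Pi(\|f\|>C\delta_n|\bx,\by)\ge\frac{(1+nm)^{-m/2}}{2n|\Lambda_n|}
=e^{-O(m\log n)}=e^{-o(n\eps_{n,0}^2)}.
\]

\section{Standard inequalities}\label{a:tech}

Anderson's inequality (\citealp{anderson}; \citealp[Section~2.8]{bogachev})
states that a centered Gaussian measure $\mu$ on a separable Hilbert space
satisfies, for every $f_0$ and $t>0$,
\begin{equation}\label{e:anderson}
\mu(\|f-f_0\|\le t)\le\mu(\|f\|\le t).
\end{equation}
If $Z$ is standard normal in $\R^k$, $A$ is a Borel set and $0<\xi\le1$, then
\begin{equation}\label{e:scaling}
\Pr(Z\in\xi A)\ge\xi^k\Pr(Z\in A).
\end{equation}
This follows by substituting $z=\xi u$, since the density of $Z$ at $\xi u$ is at
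least its value at $u$. We apply it to the sets
$A=\{z:\sum_{j\le k}(s_j^\lambda z_j)^2\le t^2\}$.

\begin{lemma}\label{l:design}
Under \eqref{e:basis}, the event \eqref{e:B} satisfies
$\Prob(\mathcal B_n^c)\le2n\exp(-\log^2n/(4C_\varphi^2))$ for $n\ge3$.
\end{lemma}

\begin{proof}
We use the matrix Chernoff bound \citep[Theorem~1.1]{tropp}. Let $S$ be a sum of
independent positive semidefinite $J\times J$ matrices, each of operator norm at
most $\rho$, with $\E S=I$. Then for $0\le s<1$ and $t\ge0$,
\[
\Prob\big(\lambda_{\min}(S)\le1-s\big)
\le J\Big[\frac{e^{-s}}{(1-s)^{1-s}}\Big]^{1/\rho},\qquad
\Prob\big(\lambda_{\max}(S)\ge1+t\big)
\le J\Big[\frac{e^{t}}{(1+t)^{1+t}}\Big]^{1/\rho}.
\]
Take $S=n^{-1}\sum_iv_iv_i^{\mathrm T}$ with $v_i=(\varphi_j(x_i))_{j\le J}$. By
\eqref{e:basis}, $|v_i|^2\le C_\varphi^2J^{1+2\gamma/d}$, so we may take
$\rho=C_\varphi^2/\log^2n$. For $s=3/4$ and $t=3$ both brackets are smaller than
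$e^{-1/4}$. The event $\mathcal B_n$ says precisely that the spectrum of $S$ lies
in $[1/4,4]$, and $J\le n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Anderson(1955)]{anderson}
T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric
convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.},
6:170--176, 1955.

\bibitem[Belitser and Nurushev(2019)]{bn}
E.~Belitser and N.~Nurushev. General framework for projection structures.
arXiv:1904.01003, 2019.

\bibitem[Bhattacharya and Pati(2015)]{bp}
A.~Bhattacharya and D.~Pati. Posterior contraction in Gaussian process regression
using Wasserstein approximations. arXiv:1502.02336, 2015.

\bibitem[Bhattacharya et~al.(2019)]{bpy}
A.~Bhattacharya, D.~Pati and Y.~Yang. Bayesian fractional posteriors.
\emph{Ann. Statist.}, 47:39--66, 2019.

\bibitem[Bogachev(1998)]{bogachev}
V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

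\bibitem[Castillo(2008)]{castillo}
I.~Castillo. Lower bounds for posterior rates with Gaussian process priors.
\emph{Electron. J. Stat.}, 2:1281--1299, 2008.

\bibitem[Gallager(1965)]{gallager}
R.~G. Gallager. A simple derivation of the coding theorem and some applications.
\emph{IEEE Trans. Inform. Theory}, 11:3--18, 1965.

\bibitem[Ghosal et~al.(2000)]{ggv}
S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence rates of posterior
distributions. \emph{Ann. Statist.}, 28:500--531, 2000.

\bibitem[Nieman and Szab\'o(2025)]{ns}
D.~Nieman and B.~Szab\'o. Adaptive sparse variational approximations for Gaussian
process regression. arXiv:2504.03321, 2025.

\bibitem[Ray and Szab\'o(2022)]{ray}
K.~Ray and B.~Szab\'o. Variational Bayes for high-dimensional linear regression
with sparse priors. \emph{J. Amer. Statist. Assoc.}, 117:1270--1281, 2022.

\bibitem[Rosa(2025)]{rosa}
P.~Rosa. $L^2$-posterior contraction rates for Gaussian process and random series
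priors in Bayesian nonparametric regression models. arXiv:2512.20503, 2025.

\bibitem[Rousseau and Szab\'o(2017)]{rs}
J.~Rousseau and B.~Szab\'o. Asymptotic behaviour of the empirical Bayes
posteriors associated to maximum marginal likelihood estimator.
\emph{Ann. Statist.}, 45:833--865, 2017.

\bibitem[Sibson(1969)]{sibson}
R.~Sibson. Information radius. \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.},
14:149--160, 1969.

\bibitem[Sniekers and van der Vaart(2015)]{sv}
S.~Sniekers and A.~W. van der Vaart. Adaptive Bayesian credible sets in
regression with a Gaussian process prior. arXiv:1504.07972, 2015.

\bibitem[Titsias(2009)]{titsias}
M.~Titsias. Variational learning of inducing variables in sparse Gaussian
processes. In \emph{Proceedings of AISTATS}, pages 567--574, 2009.

\bibitem[Tropp(2012)]{tropp}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12:389--434, 2012.

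\bibitem[van der Vaart and van Zanten(2008)]{vvvz}
A.~W. van der Vaart and J.~H. van Zanten. Rates of contraction of posterior
distributions based on Gaussian process priors. \emph{Ann. Statist.},
36:1435--1463, 2008.

\bibitem[Verd\'u(2015)]{verdu}
S.~Verd\'u. $\alpha$-mutual information. In \emph{Information Theory and
Applications Workshop}, 2015.

\bibitem[Walker(2004)]{walker}
S.~G. Walker. New approaches to Bayesian consistency. \emph{Ann. Statist.},
32:2028--2043, 2004.

\bibitem[Walker et~al.(2007)]{wlp}
S.~G. Walker, A.~Lijoi and I.~Pr\"unster. On rates of convergence for posterior
distributions in infinite-dimensional models. \emph{Ann. Statist.}, 35:738--746,
2007.

\bibitem[Zhang and Gao(2020)]{zg}
F.~Zhang and C.~Gao. Convergence rates of variational posterior distributions.
\emph{Ann. Statist.}, 48:2180--2207, 2020.

\bibitem[Zhang(2006)]{tzhang}
T.~Zhang. From $\epsilon$-entropy to KL-entropy: analysis of minimum information
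complexity density estimation. \emph{Ann. Statist.}, 34:2180--2210, 2006.

\end{thebibliography}

\end{document}
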